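\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\Var{\mathrm{Var}}
\def\pr{\mathrm{pr}}
\def\cT{\mathcal{T}}
\def\cS{\mathcal{S}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cA{\mathcal{A}}
\def\bn{\mathbf{n}}
\def\bx{\mathbf{x}}
\allowdisplaybreaks

\begin{document}
\title{\bf Randomization Inference for Peer Effects\\ without Anonymous Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group formation experiment divides a population at random into groups, in order to learn how the attributes of peers affect outcomes. Existing design-based confidence intervals for average peer effects either restrict how outcomes depend on the identities of the peers, or require the experiment to use a vanishing fraction of the population. We remove both requirements and assume only that different groups do not interfere. We obtain the exact variance of the usual estimator, a Berry--Esseen bound of optimal order under third moments, and a finite-sample coverage bound for the cluster-robust interval. The constants depend on neither the group size nor the number of attributes. We also show that the interval cannot be shortened asymptotically. The main tool is an extension of Bolthausen's combinatorial central limit theorem from functions of single units to arbitrary functions of randomly formed groups.

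\medskip
\noindent{\it Key Words}: Berry--Esseen bound; Cluster-robust variance; Design-based inference; Group formation; Interference; Stein's method
\end{abstract}

\section{Introduction}

\subsection{Peer effects and anonymous interaction}

Random assignment of roommates, classmates or teammates is a standard source of evidence on peer effects (Sacerdote 2001). Li, Ding, Lin, Yang and Liu (2019) analyzed such experiments in the tradition of Neyman (1923), with fixed potential outcomes and random groups. Their main result, Theorem 3 of that paper, gives asymptotic Normality and conservative confidence intervals under two assumptions. The first excludes interference between groups. The second, anonymous interaction, says that an outcome depends on the peers only through a discrete attribute. Together they reduce the design to an ordinary stratified experiment.

Anonymous interaction is hard to defend. It fails as soon as two roommates with the same recorded attribute have different influences on a student. Li et al.\ (2019, Section 7.2) observed that their estimator is then still unbiased for a natural average effect, but left the assessment of its uncertainty open. The obstacle is that no set of peers is ever replicated.

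\subsection{A motivating example}\label{sec:example}

In the application of Li et al.\ (2019), students of two kinds, labeled 1 and 2, share rooms of four. Consider the effect on students of kind 1 of having roommates 111 rather than 112, estimated from $l$ rooms of each of the compositions 1111 and 1112. Suppose that each possible set of four students gets along either well or badly, and that all four then have outcome $1$ or $-1$, respectively.

Generate these signs once, by independent fair coins. Averaged over the coins, the estimation error is asymptotically Normal with variance $2/l$, whereas the unit-level variance estimator is close to $(1/4+1/3)/l$. The average coverage of the nominal $95\%$ interval tends to $2\Phi\{1.96(7/24)^{1/2}\}-1\approx0.71$, so some fixed populations do at least this badly. The natural remedy is to cluster by room. Its justification is not routine, because the rooms are random, exhaust the population, and are therefore dependent.

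\subsection{Related work and contribution}

Li et al.\ (2019, Sections 7.3 and 7.4) relaxed anonymous interaction by adding errors that are independent across roommates, or by passing to a subpopulation. Basse et al.\ (2024) and Xu and Basse (2021) developed randomization tests for group formation designs. Klosin and Roth (2026) studied variance estimation for general designs with a correctly specified exposure mapping.

The closest work is Fu, Samii and Wang (2026). They allowed arbitrary interference within randomly formed groups, proved asymptotic Normality, and showed that cluster-robust standard errors are valid while unit-level ones need not be. Their theory assumes fixed group sizes, bounded outcomes, and sparse sampling: the squared number of participants is negligible relative to the population size. The groups can then be coupled with independent draws. This regime excludes experiments, such as dormitory assignment, in which the participants are the population.

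In probability, Hoeffding (1951) and Bolthausen (1984) treated sums in which each term depends on one coordinate of a random permutation. Tian, Yang and Ding (2025) extended Bolthausen's bound to arbitrary strata. Goldstein and Rinott (2003) treated random pairs. The bounds of Barbour and Chen (2005) and Dodos and Tyros (2023) allow terms that depend on a fixed number of coordinates, and are useful when the linear part of the statistic dominates. In our problem the linear part can vanish.

We make four contributions, none of which uses anonymous interaction or sparse sampling. First, we extend Neyman's variance formula (Theorem \ref{thm:var}). Second, we bound the error of the Normal approximation and the undercoverage of the cluster-robust interval (Theorems \ref{thm:be} and \ref{thm:cover}). The bounds involve only third moments and the numbers of replicated groups, so the group size may grow at any rate. Third, we prove a combinatorial central limit theorem that contains the bounds of Bolthausen (1984) and Tian et al.\ (2025) as the case of groups of size one (Theorem \ref{thm:clt}). Fourth, we show that the rate of approximation and the length of the interval are optimal (Section \ref{sec:opt}). The proofs are in the Supplementary Material.

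\section{Notation and framework}

\subsection{Potential outcomes and assumptions}

We follow the notation of Li et al.\ (2019). There are $n=m(K+1)$ units, to be divided into $m$ groups of size $K+1\ge2$. Unit $i$ has attribute $A_i\in\{1,\ldots,H\}$, and $n_{[a]}$ units have attribute $a$. An assignment $z=(z_1,\ldots,z_n)$ lists the set $z_i$ of peers of each unit, and $R_i(z_i)$ is the multiset of their attributes. The potential outcomes $Y_i(z)$ are fixed numbers.

\begin{assumption}\label{a1}
For every $i$, $Y_i(z)$ depends on $z$ only through $z_i$.
\end{assumption}

\begin{assumption}\label{a2}
For every $i$, $Y_i(z)$ depends on $z$ only through $R_i(z_i)$.
\end{assumption}

We impose Assumption \ref{a1}, and write $Y_i(G)$ for the outcome of unit $i$ when its group is $G$. We state Assumption \ref{a2}, anonymous interaction, only for comparison.

\subsection{Causal estimands}

For a multiset $r$ of $K$ attributes, let $Y_i(r)$ be the average of $Y_i(G)$ over all groups $G\ni i$ that give unit $i$ peers with attributes $r$. Let $\bar Y_{[a]}(r)$ be the average of $Y_i(r)$ over units with attribute $a$. We consider any nonzero linear combination
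\[
\tau=\sum_{a,r}c_{[a]r}\bar Y_{[a]}(r)
\]
with known coefficients. Examples are the subgroup peer effect $\tau_{[a]}(r,r')=\bar Y_{[a]}(r)-\bar Y_{[a]}(r')$ and the overall effect $\sum_a(n_{[a]}/n)\tau_{[a]}(r,r')$. These are the estimands in Section 7.2 of Li et al.\ (2019). Under Assumption \ref{a2} they are the estimands of their main theorem.

\subsection{Treatment assignment mechanism}

List the multisets of $K+1$ attributes as $g_1,\ldots,g_T$, and let $g_t(a)$ be the multiplicity of $a$ in $g_t$. A set of units has \emph{type} $t$ if its attributes form $g_t$. Let $\cS_t$ be the collection of all such sets. \emph{Complete randomization} draws a partition uniformly from those with exactly $l_t$ groups of type $t$, for each $t$. We label the groups $G_1,\ldots,G_m$, in random order within types, so that $G_j$ has a fixed type $t_j$ and is uniform on $\cS_{t_j}$.

Call type $t$ \emph{relevant} if $g_t=\{a\}\cup r$ for some $c_{[a]r}\neq0$. Let $\cT$ be the set of relevant types, over which all sums in $t$ range, and assume that
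\[
l_*=\min_{t\in\cT}l_t\ge1.
\]
For $\tau_{[a]}(r,r')$ there are two relevant types.

\section{Inference under complete randomization}

\subsection{Point estimators}

Let $\hat Y_{[a]}(r)$ be the mean observed outcome of the units with attribute $a$ and peer attributes $r$, and let $\hat\tau=\sum_{a,r}c_{[a]r}\hat Y_{[a]}(r)$. Define the \emph{score} of $G\in\cS_t$ as
\[
y_t(G)=\sum_{i\in G}\frac{c_{[A_i],\,g_t\setminus\{A_i\}}}{g_t(A_i)}\,Y_i(G),
\]
and let $\bar y_t$ be its average over $\cS_t$. Then
\[
\hat\tau=\sum_t l_t^{-1}\sum_{j:t_j=t}y_t(G_j),\qquad \tau=\sum_t\bar y_t,
\]
so $\hat\tau$ is unbiased. Under Assumption \ref{a2} the score is a sum of contributions from single units. Under Assumption \ref{a1} it is an arbitrary function on $\cS_t$. For $p=2,3$, define
\[
\sigma_{t,p}=\Big\{|\cS_t|^{-1}\sum_{G\in\cS_t}|y_t(G)-\bar y_t|^p\Big\}^{1/p},\qquad V_p=\sum_t\frac{\sigma_{t,p}^2}{l_t}.
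\]

\subsection{Sampling variances and their estimation}\label{sec:var}

Suppose that $l_*\geq2$, and let $s_t^2$ be the sample variance of the $l_t$ observed scores of type $t$. The cluster-robust variance estimator is
\[
\hat V=\sum_t s_t^2/l_t .
\]

To describe its bias, we split each score into interactions. For a set $I$ of units, let $d(I)=(d_1,\ldots,d_H)$ count its attributes. Regard $g_t$ as a vector of counts, put $\bn=(n_{[1]},\ldots,n_{[H]})$, and write $(x)_d=\prod_a x_a(x_a-1)\cdots(x_a-d_a+1)$. Because $2g_t\le\bn$, there is a unique function $\phi_t$, vanishing unless $d(I)\le g_t$, such that
\begin{equation}\label{eq:harm}
y_t(G)=\sum_{I\subseteq G}\phi_t(I),\qquad \sum_{i\notin I:A_i=a}\phi_t(I\cup\{i\})=0\quad\text{for all }I\text{ and }a.
\end{equation}
The components $y_{t,d}(G)=\sum_{I\subseteq G:d(I)=d}\phi_t(I)$ are orthogonal on $\cS_t$. This is the harmonic decomposition of functions on a slice (Filmus 2016) when $H=1$, and its tensor product in general. Define
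\[
\Delta_k=\sum_{|I|=k}\frac{\{\sum_t(g_t)_{d(I)}\,\phi_t(I)\}^2}{(\bn)_{2d(I)}}\ \ge0,
\]
where $I$ ranges over sets with $d(I)\le g_t$ for some relevant $t$.

\begin{theorem}\label{thm:var}
Under Assumption \ref{a1} and complete randomization with $l_*\ge2$,
\[
\Var(\hat\tau)=E(\hat V)+\sum_{k=1}^{K+1}(-1)^k\Delta_k,\qquad |E(\hat V)-V_2|\le\frac{V_2}{l_*-1}.
\]
If $l_*\ge3$, then $\sum_{k\ge2}\Delta_k\le E(\hat V)/(l_*-2)$, and hence
\[
\Var(\hat\tau)\le\frac{l_*-1}{l_*-2}\,E(\hat V).
\]
\end{theorem}

Under Assumption \ref{a2}, only $\Delta_1$ remains. For $\tau_{[a]}(r,r')$ it is then Neyman's term, the variance of the individual effects divided by $n_{[a]}$. In general, interactions of even order can make $\hat V$ slightly too small. The factor $(l_*-1)/(l_*-2)$ is attained when $K=1$, every group has attributes 12, and the scores form a nonzero matrix with zero row and column sums.

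\subsection{Normal approximation and confidence intervals}

Throughout, $C$ and $c$ denote positive absolute constants, and $C_\alpha$ a constant depending only on $\alpha$. Their values may change from line to line.

\begin{theorem}\label{thm:be}
Under Assumption \ref{a1} and complete randomization, if $\sigma^2=\Var(\hat\tau)>0$, then
\[
\sup_x\big|\pr(\hat\tau-\tau\le\sigma x)-\Phi(x)\big|\le\frac{C}{\sigma^3}\min\bigg\{\frac{V_3^{3/2}}{\sqrt{l_*}},\ (K+1)^{5/2}\sum_t\frac{\sigma_{t,3}^3}{l_t^2}\bigg\}.
\]
\end{theorem}

The first bound is free of $K$, $H$ and the number of relevant types. The second is the Lyapunov ratio up to a factor depending on $K$, and does not need the types to be replicated.

Theorem \ref{thm:be} contains the Normal limit of Li et al.\ (2019) whenever that limit is nondegenerate. Indeed, under Assumption \ref{a2} and their Condition 1, $l_*$ is of order $n$ and $\sigma_{t,3}^3\le\sigma_{t,2}^2\max_G|y_t(G)-\bar y_t|=o(n^{1/2})$. Since the coefficients $c_{[a]r}$ are arbitrary, the Cram\'er--Wold device also gives joint limits for several effects.

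Let $q_{1-\alpha/2}$ be the $1-\alpha/2$ quantile of the standard Normal distribution, with $0<\alpha<1$.

\begin{theorem}\label{thm:cover}
Under Assumption \ref{a1} and complete randomization, suppose that $l_*\ge2$ and $V_2>0$, and let $\gamma=(V_3/V_2)^{3/2}l_*^{-1/2}$. Then
\[
\pr\big(|\hat\tau-\tau|\le q_{1-\alpha/2}\hat V^{1/2}\big)\ge1-\alpha-C_\alpha\gamma .
\]
Along any sequence with $\gamma\to0$, $\hat V/V_2\to1$ in probability. If also $\Delta_1/V_2\to0$, the coverage tends to $1-\alpha$.
\end{theorem}

Theorem \ref{thm:cover} needs no lower bound on $\Var(\hat\tau)$. If $V_2=0$, then $\hat\tau=\tau$ and the interval always covers. The error has the same order as in the bound of Bentkus and G\"otze (1996) for Student's statistic with independent observations.

\subsection{Random partitioning}

Now let the law of the partition be any law that is invariant under relabeling units with the same attribute, for example the uniform law. Given the numbers $L_t$ of groups of each type, the design is complete randomization. Neither $\tau$ nor $\sigma_{t,p}$ depends on these numbers. Let $L_*=\min_{t\in\cT}L_t$, and report the whole real line if $L_*<2$. Conditioning gives the following result.

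\begin{corollary}
Under Assumption \ref{a1}, if $\sigma_{t,3}^3\le\kappa\sigma_{t,2}^3$ for all $t\in\cT$, then the interval in Theorem \ref{thm:cover} has coverage at least $1-\alpha-C_\alpha\kappa\,E\{\max(L_*,1)^{-1/2}\}$.
\end{corollary}

\section{A combinatorial central limit theorem for random groups}\label{sec:clt}

Take $n$ \emph{seats}, of which $n_{[a]}$ are reserved for attribute $a$. Divide them into nonempty blocks $B_1,\ldots,B_m$ of arbitrary sizes, where $B_j$ has $b_j(a)$ seats of attribute $a$. Let $\pi$ be a uniformly random bijection from seats to units that respects attributes. Complete randomization is the case $G_j=\pi(B_j)$. Define
\[
w_{jk}=\max_{a:\,b_j(a)b_k(a)>0}\frac{\max\{b_j(a),b_k(a)\}}{n_{[a]}},\qquad D=\max_j\sum_{k=1}^m w_{jk},
\]
with $w_{jk}=0$ if the blocks share no attribute. If $b_j(a)>0$, then $\sum_kw_{jk}\ge\sum_kb_k(a)/n_{[a]}=1$. Also $w_{jk}\le\sum_ab_j(a)b_k(a)/n_{[a]}$. Therefore $1\le D\le\max_j|B_j|$.

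\begin{theorem}\label{thm:clt}
Let $X_j$ be any mean-zero function of the restriction of $\pi$ to $B_j$, and let $W=\sum_jX_j$ have variance $\sigma^2>0$. Then
\[
\sup_x|\pr(W\le\sigma x)-\Phi(x)|\le CD^{5/2}\sigma^{-3}\sum_{j=1}^mE|X_j|^3 .
\]
\end{theorem}

Blocks of size one have $D=1$, which gives the theorems of Bolthausen (1984) and Tian et al.\ (2025). Blocks of identical composition also have $D=1$, however large they are.

The difficulty for large blocks is that resampling one group disturbs many others, and an arbitrary score can react to a single exchange of members. We instead write $W$ as a sum of terms, each of which involves two blocks and averages to zero when those two are reshuffled. The terms come from second-order Riesz transforms of the random transposition walk, and their norms do not grow with the block size.

\section{Optimality of the results}\label{sec:opt}

It is natural to hope that the Lyapunov ratio alone bounds the error in Theorem \ref{thm:be}, with an absolute constant. The second part of the next proposition shows that this is false.

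\begin{proposition}\label{prop:rate}
(a) For every $K$ and every $l_*\ge2$, there is an experiment satisfying Assumption \ref{a1} with $V_3\le8\sigma^2$ in which the left side of Theorem \ref{thm:be} is at least $c\,l_*^{-1/2}$.

(b) For all large $K$, there is an experiment satisfying Assumption \ref{a1} with $H=2$ in which it is at least $c(K+1)^{3/8}\sigma^{-3}\sum_t\sigma_{t,3}^3/l_t^2$.
\end{proposition}

We turn to the length of the interval. Without interference, the observed outcome distributions can be used to improve on Neyman's variance bound (Aronow, Green and Lee 2014). Under Assumption \ref{a1} alone, no such improvement is possible, whatever those distributions are.

For $G\in\cS_t$, list the outcomes of its members, ordered by attribute and then by identity number, as $\mathbf Y(G)\in\mathbb R^{K+1}$. The score is a known linear function $\lambda_t$ of $\mathbf Y(G)$.

\begin{theorem}\label{thm:opt}
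Fix $K$, $H$ and the coefficients $c_{[a]r}$, and take a sequence of complete randomizations with $l_*\to\infty$. For $t\in\cT$, let $\mu_t$ be a compactly supported distribution on $\mathbb R^{K+1}$ under which $\lambda_t$ has positive variance. Let $\tilde\tau$ be any sequence of estimators, and let $0<x<q_{1-\alpha/2}$. Then there are uniformly bounded potential outcomes satisfying Assumption \ref{a1} such that the distribution of $\mathbf Y(G)$ over $\cS_t$ converges weakly to $\mu_t$ for each $t\in\cT$, and
\[
\liminf\ \pr\big(|\tilde\tau-\tau|\le x\hat V^{1/2}\big)<1-\alpha .
\]
\end{theorem}

\section{Discussion}

\subsection{Unequal group sizes and external treatments}

The proofs of Theorems \ref{thm:var}--\ref{thm:cover} use only that each type has a fixed composition and a fixed score function. The types may have different sizes, with $K+1$ the largest, and two types may have the same composition but different group-level treatments. Units left out of the experiment can be regarded as irrelevant groups of size one. The theorems therefore also cover contrasts of cell means in the random-group design of Fu et al.\ (2026), at any sampling fraction.

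\subsection{Inference without Assumption \ref{a1}}

Assumption \ref{a1} cannot simply be dropped, for a reason like that given by Basse and Airoldi (2018). Without it, the estimand of Li et al.\ (2019) is $E(\hat\tau)$. Take a set $\mathcal Z_0$ of assignments with probability $p$, and put $Y_i(z)=1\{z\in\mathcal Z_0,\ R_i(z_i)=r\}$. The effect of $r$ against $r'$ is then $p$, yet all observed outcomes are zero with probability $1-p$. Consider an interval with coverage at least $1-\alpha$ for all potential outcomes in $[0,1]$. When all potential outcomes are zero, it contains both $0$ and $p$ with probability at least $1-2\alpha-p$. Its length therefore does not shrink with $n$.

\subsection{Remaining questions}

The best power of $K+1$ in the second bound of Theorem \ref{thm:be} lies between $3/8$ and $5/2$, and we have not determined it. We have not optimized the absolute constants, and our bounds are not meant for numerical use in small experiments.

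\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep1pt}
\item Aronow, P. M., Green, D. P. and Lee, D. K. K. (2014). Sharp bounds on the variance in randomized experiments. \emph{Ann. Statist.} 42, 850--871.
\item Barbour, A. D. and Chen, L. H. Y. (2005). The permutation distribution of matrix correlation statistics. In \emph{Stein's Method and Applications}. World Scientific.
\item Basse, G. and Airoldi, E. M. (2018). Limitations of design-based causal inference and A/B testing under arbitrary and network interference. \emph{Sociol. Methodol.} 48, 136--151.
\item Basse, G., Ding, P., Feller, A. and Toulis, P. (2024). Randomization tests for peer effects in group formation experiments. \emph{Econometrica} 92, 567--590.
\item Bentkus, V. and G\"otze, F. (1996). The Berry--Esseen bound for Student's statistic. \emph{Ann. Probab.} 24, 491--503.
\item Bolthausen, E. (1984). An estimate of the remainder in a combinatorial central limit theorem. \emph{Z. Wahrsch. Verw. Gebiete} 66, 379--386.
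\item Carlen, E., Lieb, E. H. and Loss, M. (2006). An inequality of Hadamard type for permanents. \emph{Methods Appl. Anal.} 13, 1--18.
\item Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer.
\item Chen, L. H. Y. and Shao, Q.-M. (2004). Normal approximation under local dependence. \emph{Ann. Probab.} 32, 1985--2028.
\item Diaconis, P. and Saloff-Coste, L. (1993). Comparison techniques for random walk on finite groups. \emph{Ann. Probab.} 21, 2131--2156.
\item Dodos, P. and Tyros, K. (2023). Anticoncentration and Berry--Esseen bounds for random tensors. \emph{Probab. Theory Related Fields} 187. arXiv:2205.00708.
\item Domelevo, K. and Petermichl, S. (2014). Sharp $L^p$ estimates for discrete second order Riesz transforms. \emph{Adv. Math.} 262, 932--952.
\item Esseen, C.-G. (1968). On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 9, 290--308.
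\item Filmus, Y. (2016). An orthogonal basis for functions over a slice of the Boolean hypercube. \emph{Electron. J. Combin.} 23, P1.23.
\item Fu, J., Samii, C. and Wang, Y. (2026). Inference for group interaction experiments. arXiv:2607.02385.
\item Goldstein, L. and Rinott, Y. (2003). A permutation test for matching and its asymptotic distribution. \emph{Metron} 61, 375--388.
\item Hoeffding, W. (1951). A combinatorial central limit theorem. \emph{Ann. Math. Statist.} 22, 558--566.
\item Klosin, S. and Roth, J. (2026). Simple standard errors for complicated (quasi-)experimental designs. arXiv:2610.12674.
\item Li, X., Ding, P., Lin, Q., Yang, D. and Liu, J. S. (2019). Randomization inference for peer effects. \emph{J. Amer. Statist. Assoc.} 114, 1651--1664. Section numbers refer to arXiv:1807.01635.
\item Lov\'asz, L. (1979). On the Shannon capacity of a graph. \emph{IEEE Trans. Inform. Theory} 25, 1--7.
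\item Nazarov, F. and Treil, S. (1996). The hunt for a Bellman function. \emph{Algebra i Analiz} 8(5), 32--162.
\item Neyman, J. (1923). On the application of probability theory to agricultural experiments. Translated in \emph{Statist. Sci.} 5 (1990), 465--472.
\item Petrov, V. V. (1975). \emph{Sums of Independent Random Variables}. Springer.
\item Roos, B. (2022). On the accuracy in a combinatorial central limit theorem: the characteristic function method. \emph{Teor. Veroyatnost. i Primenen.} 67, 150--175.
\item Sacerdote, B. (2001). Peer effects with random assignment: results for Dartmouth roommates. \emph{Quart. J. Econ.} 116, 681--704.
\item Shao, Q.-M. (2005). An explicit Berry--Esseen bound for Student's $t$-statistic via Stein's method. In \emph{Stein's Method and Applications}. World Scientific.
\item Tian, P., Yang, F. and Ding, P. (2025). Stratified permutational Berry--Esseen bounds and their applications to statistics. arXiv:2503.13986.
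\item van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\item Xu, H. and Basse, G. (2021). Randomization inference for composite experiments with spillovers and peer effects. arXiv:2103.00567.
\end{list}}

\newpage
\begin{center}{\bf\LARGE Supplementary Material}\end{center}
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\theequation}{A\arabic{equation}}
\renewcommand{\thelemma}{A\arabic{lemma}}

Appendix \ref{app:clt} proves Theorem \ref{thm:clt}. Appendix \ref{app:cr} proves Theorems \ref{thm:var}--\ref{thm:cover}. Appendix \ref{app:opt} proves the results of Section \ref{sec:opt}.

\section{Technical details for the combinatorial central limit theorem}\label{app:clt}

Several ingredients have precedents. The function in Lemma \ref{lem:bell} is a case of the Bellman function of Nazarov and Treil (1996). Heat-flow bounds for discrete second-order Riesz transforms appear in Domelevo and Petermichl (2014), and the rerouting of transpositions follows Diaconis and Saloff-Coste (1993). Lemma \ref{lem:mom}(a) is related to the subadditivity inequalities of Carlen, Lieb and Loss (2006). Pairing of positions also underlies the characteristic function bound used by Roos (2022). The two-step expansion in Section \ref{sec:stein} is modeled on Stein's method for local dependence (Chen and Shao 2004).

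\subsection{Lemmas}

For $(x,y)\in\mathbb R^2$, define
\[
\Psi(x,y)=3|y|^{3/2}+\begin{cases}x^2|y|^{1/2},&x^2\le|y|,\\ \tfrac23|x|^3+\tfrac13|y|^{3/2},&x^2>|y|.\end{cases}
\]
This function is continuously differentiable, and $0\le\Psi\le4(|x|^3+|y|^{3/2})$. Write $\Psi'$ for its gradient, and let $\Gamma(\bx,\bx')=\{\Psi'(\bx)-\Psi'(\bx')\}\cdot(\bx-\bx')$.

\begin{lemma}\label{lem:bell}
We have $\Gamma\ge0$. For any points $\bx_i=(x_i,y_i)$,
\begin{itemize}
\item[(a)] $|x_3-x_0|\,|y_3-y_0|\le96\sum_{i=1}^3\Gamma(\bx_{i-1},\bx_i)$;
\item[(b)] if $y_0,y_1\ge0$, then $\Gamma(\bx_0,\bx_1)\ge\frac23y_0^{1/2}(x_1-x_0)^2$.
\end{itemize}
\end{lemma}

We use the setting of Section \ref{sec:clt}, and write $\|F\|_p=(E|F|^p)^{1/p}$. For $J\subseteq\{1,\ldots,m\}$, put $B_J=\bigcup_{j\in J}B_j$ and $X_J=\sum_{j\in J}X_j$. A function of $\pi$ is \emph{$J$-local} if it depends only on the restriction of $\pi$ to $B_J$. The letter $e$ denotes a set $\{j,k\}$ with $w_e=w_{jk}>0$, where $j=k$ is allowed.

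For seats $u,v$ with the same attribute, let $n_u$ be the number of seats with that attribute, and let $\nabla_{uv}F(\pi)=F(\pi)-F(\pi\circ(uv))$. Sums over $\{u,v\}$ range over such pairs of distinct seats. Define
\[
\cL=\sum_{\{u,v\}}n_u^{-1}\nabla_{uv},\qquad P_s=\exp(-s\cL),\qquad Q_e=\int_0^\infty\cL_eP_s\,ds,
\]
where, for $e=\{j,k\}$, $\cL_e$ keeps the terms of $\cL$ with one seat in $B_j$ and the other in $B_k$. The $P_s$ form a symmetric Markov semigroup, and $P_sF\to EF$ exponentially fast. Since $\cL_e$ annihilates constants, the integral converges.

\begin{lemma}\label{lem:Q}
(a) Each $Q_e$ is symmetric and positive semidefinite, and $\sum_eQ_eF=F-EF$.

(b) If $F$ is $J$-local, then $P_sF$ is $J$-local and $Q_eF$ is $(J\cup e)$-local. If also $J\cap e=\emptyset$, then $Q_eF=0$.

(c) There is an absolute constant $C_0$ such that $\|Q_eF\|_p\le C_0w_e\|F\|_p$ for all $F$ and $p\in\{3/2,2,3\}$.
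\end{lemma}

\begin{lemma}\label{lem:mom}
(a) Let $F_\iota$ be $J_\iota$-local, and let the weights $\omega_\iota\ge0$ satisfy $\sum_{\iota:j\in J_\iota}\omega_\iota\le\Lambda$ for every $j$. Then $\Var(\sum_\iota\omega_\iota F_\iota)\le2\Lambda\sum_\iota\omega_\iota\Var(F_\iota)$.

(b) $\|\sum_jX_j\|_3^2\le C\sum_j\|X_j\|_3^2$.
\end{lemma}

\begin{lemma}\label{lem:anti}
Suppose that $\sigma=1$, and put $\beta=\sum_jE|X_j|^3$ and $\epsilon=32C_0D\beta$. Suppose that $D^{5/2}\beta\le c_0$, where $c_0$ is a sufficiently small absolute constant. Then there are a set $J_0\subseteq\{1,\ldots,m\}$ and an event $\cA$, with $\pr(\cA)\le CD\epsilon^2$, that have the following property. If $|J|\le3$, $J=J_0$ or $J=J_0^c$, and if $U,M\ge0$ are $J$-local, then for every real $x$,
\[
E\big[U\,1\{|W-x|\le M\}1_{\cA^c}\big]\le CD^{1/2}E\{U(M+\epsilon)\}.
\]
\end{lemma}

\subsection{Proofs of the lemmas}

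\begin{proof}[Proof of Lemma \ref{lem:bell}]
Put $\rho=\max(|x|,|y|^{1/2})$. Where $x^2<|y|$, we have $\Psi_{xx}=2\rho$, $|\Psi_{xy}|\le1$ and $\Psi_{yy}\ge2/\rho$. Where $x^2>|y|>0$, we have $\Psi_{xx}=4\rho$, $\Psi_{xy}=0$ and $\Psi_{yy}\ge1/\rho$. Thus, along a nondegenerate segment with velocity $(\dot x,\dot y)$, the second derivative of $\Psi$ is at least $\rho\dot x^2+\dot y^2/\rho$ except at finitely many points. This also holds for a segment in the line $y=0$, where $\dot y=0$. Integrating over the segment from $\bx$ to $\bx'$, parameterized by $[0,1]$, gives
\[
\Gamma(\bx,\bx')\ge\int_0^1(\rho\dot x^2+\dot y^2/\rho)\,ds .
\]
So $\Gamma\ge0$, and (b) follows from $\rho\ge\{(1-s)y_0\}^{1/2}$.

For (a), let $\ell$ be the integral of $\rho^{1/2}|dx|+\rho^{-1/2}|dy|$ along the polygon $\bx_0\bx_1\bx_2\bx_3$. By the Cauchy--Schwarz inequality, $\ell^2\le6\sum_i\Gamma(\bx_{i-1},\bx_i)$. Let $\rho_-$ and $\rho_+$ be the minimum and maximum of $\rho$ on the polygon; we may assume $\rho_+>0$. Differentiating $\rho^{3/2}=\max(|x|^{3/2},|y|^{3/4})$ shows that $\rho_+^{3/2}-\rho_-^{3/2}\le3\ell/2$. If $\rho_-\ge\rho_+/4$, then
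\[
|x_3-x_0|\,|y_3-y_0|\le\rho_-^{-1/2}\ell\cdot\rho_+^{1/2}\ell\le2\ell^2.
\]
Otherwise $\rho_+^{3/2}\le2\ell$, and the product is at most $2\rho_+\cdot2\rho_+^2\le16\ell^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Q}]
Summing over transpositions of seats is the same as summing over transpositions of units. The latter act on $\pi$ from the left, so $\cL$ commutes with each $\nabla_{uv}$ and preserves $J$-locality. This gives (b). It also gives $Q_e=2\int_0^\infty P_s\cL_eP_s\,ds$. Since $E(F_2\nabla_{uv}F_1)=\frac12E(\nabla_{uv}F_1\nabla_{uv}F_2)$,
\begin{equation}\label{eq:form}
E(F_2Q_eF_1)=\int_0^\infty\sum_{\{u,v\}\text{ in }\cL_e}n_u^{-1}E(\nabla_{uv}P_sF_1\cdot\nabla_{uv}P_sF_2)\,ds .
\end{equation}
Together with $\sum_e\cL_e=\cL$, this proves (a).

For (c), let $\|F_1\|_3=\|F_2\|_{3/2}=1$. Put $\bx_s=(P_sF_1,P_sF_2)$ and $\delta_s(u,v)=E\,\Gamma\{\bx_s(\pi),\bx_s(\pi\circ(uv))\}$, with $\delta_s(u,u)=0$. Then
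\[
-\frac{d}{ds}E\Psi(\bx_s)=E\{\Psi'(\bx_s)\cdot\cL\bx_s\}=\frac12\sum_{\{u,v\}}n_u^{-1}\delta_s(u,v).
\]
Because $\Psi\ge0$ and $E\Psi(\bx_0)\le8$,
\begin{equation}\label{eq:energy}
\int_0^\infty\sum_{\{u,v\}}n_u^{-1}\delta_s(u,v)\,ds\le16 .
\end{equation}
For a third seat $z$ with the same attribute, $(uv)=(uz)(vz)(uz)$. Each intermediate seating is uniform, so Lemma \ref{lem:bell}(a) yields
\[
E|\nabla_{uv}P_sF_1\cdot\nabla_{uv}P_sF_2|\le192\{\delta_s(u,z)+\delta_s(v,z)\}.
\]
This also holds for $z\in\{u,v\}$, by using a path with one step. Average over the $n_u$ choices of $z$. Each seat $u$ lies in at most $w_en_u$ pairs of $\cL_e$. Hence the integrand of \eqref{eq:form} is at most $384\,w_e\sum_{\{u,z\}}n_u^{-1}\delta_s(u,z)$ in absolute value, and \eqref{eq:energy} gives $|E(F_2Q_eF_1)|\le C_0w_e$.

Duality and symmetry prove (c) for $p=3$ and $p=3/2$. The eigenvalues of $Q_e$ are bounded by any of its operator norms, which proves the case $p=2$.
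\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mom}]
For (a), put $F=\sum_\iota\omega_\iota F_\iota$, so that $\Var(F)=\sum_eE(FQ_eF)$. Only indices with $J_\iota\cap e\ne\emptyset$ contribute to the term for $e$, and their total weight is at most $2\Lambda$. The Cauchy--Schwarz inequality for the semidefinite form of $Q_e$ gives $E(FQ_eF)\le2\Lambda\sum_\iota\omega_\iota E(F_\iota Q_eF_\iota)$. Now sum over $e$.

For (b), we may assume $W\neq0$. Put $W_s=P_sW$. Using $(x|x|-y|y|)(x-y)\le(|x|+|y|)(x-y)^2$,
\[
-\frac{d}{ds}E|W_s|^3=3E(W_s|W_s|\,\cL W_s)\le3\sum_{\{u,v\}}n_u^{-1}E\{|W_s|(\nabla_{uv}W_s)^2\}.
\]
A transposition changes at most two of the $P_sX_j$, so $(\nabla_{uv}W_s)^2\le2\sum_j(\nabla_{uv}P_sX_j)^2$. For each nonzero $X_j$, apply \eqref{eq:energy} with $F_1=X_j/\|X_j\|_3$ and $F_2=W^2/\|W\|_3^2$. Jensen's inequality gives $(P_sF_2)^{1/2}\ge|W_s|/\|W\|_3$. By Lemma \ref{lem:bell}(b),
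\[
\int_0^\infty\sum_{\{u,v\}}n_u^{-1}E\{|W_s|(\nabla_{uv}P_sX_j)^2\}\,ds\le24\|W\|_3\|X_j\|_3^2 .
\]
Therefore $\|W\|_3^3\le144\|W\|_3\sum_j\|X_j\|_3^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:anti}]
Let $X_e'$ be the value of $X_e$ after the units seated in $B_e$ are reshuffled uniformly within attributes. Given the set $\pi(B_e)$, the variables $X_e$ and $X_e'$ are independent and identically distributed. Define
\[
N_e=E\big[\min\{(X_e-X_e')^2,\epsilon^2\}\mid\pi(B_e)\big],\qquad\nu_e=EN_e .
\]

First, we show that the $\nu_e$ are large in total. Let $\bar W_e$ be the conditional mean of $W$ given the seating outside $B_e$. It is $e^c$-local, so $Q_e\bar W_e=0$. By Lemma \ref{lem:Q},
\[
1=\sum_eE\{(W-\bar W_e)Q_e(W-\bar W_e)\}\le C_0\sum_ew_e\|W-\bar W_e\|_2^2=\frac{C_0}2\sum_ew_eE(X_e-X_e')^2 .
\]
Now $\min(y^2,\epsilon^2)\ge y^2-|y|^3/\epsilon$ and $E|X_e-X_e'|^3\le32\sum_{j\in e}E|X_j|^3$. Thus
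\[
\sum_ew_e\nu_e\ge2/C_0-32D\beta/\epsilon=1/C_0 .
\]

Second, we choose disjoint sets $e$. Select an $e$ with the largest $\nu_e$, delete all sets that meet it, and repeat. Each step deletes total weight at most $2D$. The selected family $\cM$ therefore has $\sum_{e\in\cM}\nu_e\ge1/(2C_0D)$. For small $c_0$ we have $\nu_e\le\epsilon^2\le1/(72C_0D)$. So we can split $\cM$ into $\cM_1$ and $\cM_2$ such that $N^{(i)}=\sum_{e\in\cM_i}N_e$ has mean at least $1/(6C_0D)$ for $i=1,2$. Let $J_0$ be the union of the sets in $\cM_1$, and let $\cA$ be the event that $N^{(i)}<EN^{(i)}/2$ for some $i$. Lemma \ref{lem:mom}(a) gives $\Var(N^{(i)})\le2\epsilon^2EN^{(i)}$, so $\pr(\cA)\le CD\epsilon^2$ by Chebyshev's inequality.

Third, let $\cM_J$ consist of the $e\in\cM$ that are disjoint from $J$. Condition on the sets $\pi(B_e)$ for $e\in\cM_J$, and on $\pi$ at all other seats. This determines $U$, $M$ and $\cA$, and makes $W$ a constant plus a sum of independent variables $X_e$, $e\in\cM_J$. For each permitted $J$, outside $\cA$,
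\[
\sum_{e\in\cM_J}N_e\ge\min(N^{(1)},N^{(2)})-3\epsilon^2\ge1/(24C_0D).
\]
Esseen's (1968) inequality, also in Petrov (1975, Chapter III, Theorem 3), states that for independent $\xi_i$ with independent copies $\xi_i'$, and any $\lambda>0$,
\[
\sup_x\pr\Big(\Big|\sum_i\xi_i-x\Big|\le\lambda\Big)\le C\lambda\Big[\sum_iE\min\{(\xi_i-\xi_i')^2,\lambda^2\}\Big]^{-1/2}.
\]
Apply it conditionally with $\lambda=M+\epsilon$, multiply by $U1_{\cA^c}$, and take expectations.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}\label{sec:stein}

Scale so that $\sigma=1$, and use the notation of Lemma \ref{lem:anti}. We may assume that $D^{5/2}\beta\le c_0$, since otherwise the bound is trivial.

First, we smooth the problem. Let $h_x$ be the bounded solution of $h_x'(w)-wh_x(w)=1\{w\le x\}-\Phi(x)$. Then $|h_x|\le1$, and $wh_x(w)$ is increasing with total increase at most one (Chen, Goldstein and Shao 2011, Lemma 2.3). Hence the total variation measure $\mu$ of $h_x'$ has mass at most two. Let $\theta$ be uniform on $[-1,1]$ and independent of $\pi$, and put $h(w)=Eh_x(w+\epsilon\theta)$. Then
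\[
|\pr(W+\epsilon\theta\le x)-\Phi(x)|\le|E\{Wh(W)-h'(W)\}|+\epsilon .
\]
Removing $\epsilon\theta$ costs at most another $\epsilon$ in the supremum over $x$. It therefore suffices to bound the expectation on the right by $CD^{5/2}\beta$, uniformly in $x$. Since $|h''(w)|\le\mu([w-\epsilon,w+\epsilon])/(2\epsilon)$ almost everywhere, for $|s|\le M$ we have
\begin{equation}\label{eq:osc}
|h'(w+s)-h'(w)|\le\min(1,M/\epsilon)\int1\{|w-y|\le M+\epsilon\}\,\mu(dy).
\end{equation}

Second, we expand the expectation. Define
\[
\xi_e=Q_eW=Q_eX_e,\qquad\eta_e=\xi_eX_e,\qquad\zeta_{ee'}=Q_{e'}\eta_e .
\]
By Lemma \ref{lem:Q}, $\eta_e$ is $e$-local, and $\zeta_{ee'}$ is $(e\cup e')$-local and vanishes unless $e\cap e'\ne\emptyset$. Moreover, $\xi_e$ is orthogonal to every function of $W-X_e$, and $\zeta_{ee'}$ to every function of $W-X_{e'}$. Since $\sum_e\xi_e=W$, we get $\sum_eE\eta_e=EW^2=1$ and
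\[
E\{Wh(W)\}=\sum_eE[\xi_e\{h(W)-h(W-X_e)\}]=\sum_e\int_0^1E\{\eta_eh'(W-sX_e)\}\,ds .
\]
Since $\sum_{e'}\zeta_{ee'}=\eta_e-E\eta_e$, it follows that
\begin{align}
E\{Wh(W)-h'(W)\}={}&\sum_e\int_0^1E[\eta_e\{h'(W-sX_e)-h'(W)\}]\,ds\nonumber\\
&+\sum_{e\cap e'\ne\emptyset}E[\zeta_{ee'}\{h'(W)-h'(W-X_{e'})\}].\label{eq:exp}
\end{align}
Index the terms of \eqref{eq:exp} by $\iota$, and define
\[
\begin{array}{llll}
J_\iota=e,&\omega_\iota=w_e,&M_\iota=|\eta_e/\omega_\iota|^{1/2}+|X_e|,&\text{if }\iota=e,\\[2pt]
J_\iota=e\cup e',&\omega_\iota=w_ew_{e'},&M_\iota=|\zeta_{ee'}/\omega_\iota|^{1/2}+|X_{e'}|,&\text{if }\iota=(e,e').
\end{array}
\]
Then $M_\iota$ is $J_\iota$-local, $|J_\iota|\le3$, and $\sum_{\iota:j\in J_\iota}\omega_\iota\le D+4D^2\le5D^2$ for every $j$. H\"older's inequality and Lemma \ref{lem:Q}(c) give
\[
\|\eta_e\|_{3/2}\le C_0w_e\|X_e\|_3^2,\qquad\|\zeta_{ee'}\|_{3/2}\le C_0^2w_ew_{e'}\|X_e\|_3^2 .
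\]
Thus $EM_\iota^3\le C\sum_{j\in J_\iota}E|X_j|^3$, and
\[
b:=\sum_\iota\omega_\iota EM_\iota^3\le CD^2\beta\le C .
\]
Put $U_\iota=M_\iota^2\min(1,M_\iota/\epsilon)$. By \eqref{eq:osc}, the absolute value of \eqref{eq:exp} is at most
\begin{equation}\label{eq:final}
2\sup_y\sum_\iota\omega_\iota E\big[U_\iota1\{|W-y|\le M_\iota+\epsilon\}\big].
\end{equation}

Third, we bound \eqref{eq:final}. Because $U_\iota(M_\iota+2\epsilon)\le3M_\iota^3$, Lemma \ref{lem:anti} bounds the contribution of $\cA^c$ by $CD^{1/2}b$. On $\cA$ we drop the indicator involving $W$. The part with $M_\iota>1$ then contributes at most $2b$. For the rest, put $S=\sum_\iota\omega_\iota U_\iota1\{M_\iota\le1\}$. We have $ES\le b/\epsilon$, and Lemma \ref{lem:mom}(a) gives $\Var(S)\le10D^2b$. Therefore
\[
E(S1_\cA)\le\pr(\cA)\,ES+\{\pr(\cA)\Var(S)\}^{1/2}\le C\big(D\epsilon b+D^{3/2}\epsilon b^{1/2}\big)\le CD^{3/2}\epsilon .
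\]
All these contributions are at most $CD^{5/2}\beta$. \qed

\section{Technical details for complete randomization}\label{app:cr}

The proofs of Theorems \ref{thm:var} and \ref{thm:be} apply to arbitrary score functions. Put $X_j=\{y_{t_j}(G_j)-\bar y_{t_j}\}/l_{t_j}$ for relevant groups and $X_j=0$ for the others. Then $W=\sum_jX_j=\hat\tau-\tau$ and $\sum_j\|X_j\|_p^2=V_p$.

\begin{proof}[\bf Proof of Theorem \ref{thm:var}]
First, let $C_{tt'}$ be the covariance between the scores of two distinct groups $G$ and $G'$ of types $t$ and $t'$. Then
\[
Es_t^2=\sigma_{t,2}^2-C_{tt},\qquad\Var(\hat\tau)=\sum_t\frac{\sigma_{t,2}^2-C_{tt}}{l_t}+\sum_{t,t'}C_{tt'}=E(\hat V)+\sum_{t,t'}C_{tt'}.
\]
Write $|d|=\sum_ad_a$. By \eqref{eq:harm}, $\sum_{I\supseteq S:d(I)=d}\phi_t(I)=0$ whenever $d\neq d(S)$. Inclusion--exclusion then gives, for any set $U$ of units,
\begin{equation}\label{eq:ie}
\sum_{I\cap U=\emptyset,\ d(I)=d}\phi_t(I)=(-1)^{|d|}\sum_{I\subseteq U,\ d(I)=d}\phi_t(I).
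\end{equation}
For disjoint sets $I,I'$ with counts $d\le g_t$ and $d'\le g_{t'}$, we have $\pr(I\subseteq G,I'\subseteq G')=(g_t)_d(g_{t'})_{d'}/(\bn)_{d+d'}$. Summing over $I'$ with \eqref{eq:ie} shows that $E\{y_{t,d}(G)y_{t',d'}(G')\}$ vanishes unless $d'\le d$. By symmetry it vanishes unless $d=d'$, and in that case
\begin{equation}\label{eq:cov}
E\{y_{t,d}(G)y_{t',d}(G')\}=(-1)^{|d|}\frac{(g_t)_d(g_{t'})_d}{(\bn)_{2d}}\sum_{d(I)=d}\phi_t(I)\phi_{t'}(I).
\end{equation}
Summing over $t$, $t'$ and $d\ne0$ proves the variance formula.

Second, take $t'=t$ and $U=G$ in \eqref{eq:ie}. This gives the eigenvalue relation for Kneser graphs (Lov\'asz 1979),
\[
E\{y_{t,d}(G')\mid G\}=(-1)^{|d|}\rho_{t,d}\,y_{t,d}(G),\qquad\rho_{t,d}=(g_t)_d/(\bn-g_t)_d,
\]
where we set $\rho_{t,d}=0$ unless $d\le g_t$. With $v_{t,d}=Ey_{t,d}^2(G)$, we obtain
\begin{equation}\label{eq:EV}
E(\hat V)=\sum_t\sum_{d\ne0}\{1-(-1)^{|d|}\rho_{t,d}\}\,v_{t,d}/l_t .
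\end{equation}
Since $n_{[a]}\ge l_*g_t(a)$, each factor of $\rho_{t,d}$ belonging to attribute $a$ is at most
\[
\frac{g_t(a)}{n_{[a]}-g_t(a)}\le\frac{g_t(a)}{n_{[a]}}\cdot\frac{l_*}{l_*-1}\le\frac1{l_*-1}.
\]
This proves the bound on $|E(\hat V)-V_2|$.

Third, let $l_*\ge3$ and $|d|\ge2$, and choose $a$ with $d_a\ge1$. Then $\rho_{t,d}\le(l_*-1)^{-2}l_*g_t(a)/n_{[a]}\le(l_*-1)^{-2}$. Because $\sum_tl_tg_t(a)\le n_{[a]}$, we get $\sum_tl_t\rho_{t,d}/(1-\rho_{t,d})\le1/(l_*-2)$. For $t=t'$, the absolute value of \eqref{eq:cov} is $\rho_{t,d}v_{t,d}$. By the triangle and Cauchy--Schwarz inequalities, the part of $\Delta_{|d|}$ with $d(I)=d$ is therefore at most
\[
\Big\{\sum_t(\rho_{t,d}v_{t,d})^{1/2}\Big\}^2\le\frac1{l_*-2}\sum_t(1-\rho_{t,d})\,v_{t,d}/l_t .
\]
Sum over $d$ and compare with \eqref{eq:EV}, all of whose terms are nonnegative.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:be}]
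The second bound is Theorem \ref{thm:clt} with the groups as blocks, since then $D\le K+1$.

For the first bound, we merge seats into $l_*$ \emph{bundles}. Delete the seats and units whose attributes occur in no relevant type. This does not affect $W$, and each remaining attribute has $n_{[a]}\ge l_*$. Distribute the groups of each relevant type among the bundles as evenly as possible, so that each bundle receives at most $2l_t/l_*$ groups of type $t$. Distribute the remaining seats of each attribute as evenly as possible too.

A bundle has at most $2n_{[a]}/l_*+1\le3n_{[a]}/l_*$ seats of attribute $a$. With the bundles as blocks, therefore, $D\le3$. By Lemma \ref{lem:mom}(b), applied to the original groups, the sum of the $X_j$ in one bundle has squared $L^3$ norm at most $CV_3/l_*$. The third absolute moments of the $l_*$ bundle sums thus total at most $CV_3^{3/2}l_*^{-1/2}$. Theorem \ref{thm:clt} completes the proof.
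\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:cover}]
Scale so that $V_2=1$, and write $q=q_{1-\alpha/2}$. Then $\gamma\ge l_*^{-1/2}$ and $\sum_jE|X_j|^3\le\gamma$. We may assume that $\gamma$ is smaller than a constant depending on $\alpha$, and in particular that $\gamma\le1/20$.

First, we linearize the standard error, as in Shao (2005). Put
\[
\tilde X_j=\min(X_j^2,1)-E\min(X_j^2,1),\qquad\tilde W=\sum_j\tilde X_j,\qquad W_t=\sum_{j:t_j=t}X_j .
\]
Then $1-\gamma\le\sum_jE\min(X_j^2,1)\le1$ and $\sum_jE\tilde X_j^2\le\gamma$. By Lemma \ref{lem:mom}(a), every partial sum of the $\tilde X_j$ has second moment at most $2\gamma$, and $E\sum_tW_t^2/l_t\le2/l_*\le2\gamma^2$. Also,
\begin{equation}\label{eq:Vhat}
\hat V=\sum_t\frac{l_t}{l_t-1}\Big(\sum_{j:t_j=t}X_j^2-W_t^2/l_t\Big).
\end{equation}
By Markov's inequality, $\hat V\ge1+\tilde W-2\gamma$ with probability at least $1-2\gamma$. For every real $u$, $\{\max(1+u,0)\}^{1/2}\ge1+u/2-u^2/2$. So on that event $\hat V^{1/2}\ge1+\tilde W/2-\tilde W^2-5\gamma$. With $W'=W-q\tilde W/2$ and $q'=q(1-5\gamma)$, we obtain
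\begin{equation}\label{eq:lin}
\pr(W>q\hat V^{1/2})\le2\gamma+\pr(W'+q\tilde W^2>q').
\end{equation}

Second, $W'$ is the estimation error for modified scores, with summands $X_j-q\tilde X_j/2$. Since $|E(X_j\tilde X_j)|\le E|X_j|^3$ and $\|\tilde X_j\|_3\le2\|X_j\|_3$, the analogues of $V_2$ and $V_3$ for these scores are at most $1+C_\alpha\gamma$ and $(1+q)^2V_3$. Theorem \ref{thm:var} gives $\sigma'^2:=\Var(W')\le1+C_\alpha\gamma$.

If $\sigma'^2\le\alpha q^2/8$, then $q'\ge3q/4$ and Chebyshev's inequality bound the last probability in \eqref{eq:lin} by
\[
\pr(W'>q/2)+\pr(\tilde W^2>1/4)\le\alpha/2+8\gamma .
\]
Suppose instead that $\sigma'^2>\alpha q^2/8$. Theorem \ref{thm:be} gives
\[
\pr(W'>q')\le1-\Phi(q'/\sigma')+C_\alpha\gamma\le\alpha/2+C_\alpha\gamma .
\]
It remains to bound $\pr(|W'-q'|\le q\tilde W^2)$. Apply Lemma \ref{lem:anti} to $W'/\sigma'$, with the bundles of the preceding proof as blocks. Here $D\le3$ and $\beta\le C_\alpha\gamma$, so the lemma applies and $\epsilon\le C_\alpha\gamma$. Split $\tilde W=\tilde W_1+\tilde W_2$ according to whether a group lies in a bundle of $J_0$ or of $J_0^c$. Since $\tilde W^2\le4\max(\tilde W_1^2,\tilde W_2^2)$,
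\[
\pr(|W'-q'|\le q\tilde W^2)\le\pr(\cA)+C\sum_{i=1}^2E(4q\tilde W_i^2/\sigma'+\epsilon)\le C_\alpha\gamma .
\]
In both cases \eqref{eq:lin} is at most $\alpha/2+C_\alpha\gamma$. The same argument for $-W$ proves the coverage bound.

Third, let $\gamma\to0$. Since $\pr(\max_j|X_j|>1)\le\gamma$, the moment bounds above and \eqref{eq:Vhat} give $\hat V\to1$ in probability. If also $\Delta_1\to0$, then $\Var(W)\to1$ by Theorem \ref{thm:var}. Theorem \ref{thm:be} and Slutsky's theorem then give limiting coverage $1-\alpha$.
\end{proof}

\section{Technical details for the optimality results}\label{app:opt}

Every function on $\cS_t$ is the score function of some potential outcomes satisfying Assumption \ref{a1}, so it suffices in Proposition \ref{prop:rate} to specify scores. We also use that $|\cS_t|=\prod_a\binom{n_{[a]}}{g_t(a)}\ge l_t^{K+1}\ge l_t^2$.

\begin{proof}[\bf Proof of Proposition \ref{prop:rate}]
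For (a), take $H=1$ and $l_*$ groups, and draw the scores as independent fair signs. The law of total variance shows that $\sigma^2$ averages to $1/l_*-1/|\cS_1|\ge1/(2l_*)$. Fix signs with $\sigma^2\ge1/(2l_*)$. Then $V_3\le4/l_*\le8\sigma^2$. The variable $l_*\hat\tau$ is integer valued and has variance at most $2l_*$, by Lemma \ref{lem:mom}(a). By Chebyshev's inequality it has an atom of mass at least $c\,l_*^{-1/2}$. The distance to a continuous distribution function is at least half of this mass.

For (b), put $k=K+1$. Let $G_1$ consist of $k$ units of attribute 1. Let each of $k$ further groups consist of one unit of attribute 1 and $k-1$ units of attribute 2. Give the $2k$ units of attribute 1 fixed signs $u_i$, half of them positive. Let
\[
S=-k^{-1/2}\sum_{i\in G_1}u_i=k^{-1/2}\sum_{i\notin G_1:A_i=1}u_i ,
\]
which is symmetric with variance $k/(2k-1)$. Give $G_1$ the score $-S\,1\{|S|\le k^{-1/8}\}$. Give each other group the score $k^{1/2}u_i$, where $i$ is its member of attribute 1. Then $\tau=0$ and $\hat\tau=S\,1\{|S|>k^{-1/8}\}$, so $\sigma^2\to1/2$.

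Theorem \ref{thm:clt} with blocks of size one approximates the law of $S$ to within $Ck^{-1/2}$. Hence $\pr(|S|\le k^{-1/8})$ is of exact order $k^{-1/8}$. Thus $\hat\tau$ has an atom of that order, while
\[
\sum_t\sigma_{t,3}^3/l_t^2\le k^{-1/2}+k^{-3/8}\pr(|S|\le k^{-1/8})\le Ck^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:opt}]
Let $\bar\lambda_t$ and $\varsigma_t^2$ be the mean and variance of $\lambda_t$ under $\mu_t$. Put $\tau_0=\sum_t\bar\lambda_t$ and $v=\sum_t\varsigma_t^2/l_t$. For fixed real $\theta$, let $\mu_{t,\theta}$ have density $1+\theta(\lambda_t-\bar\lambda_t)/(l_tv^{1/2})$ with respect to $\mu_t$. The density tends uniformly to one, because $l_tv^{1/2}\ge\varsigma_tl_t^{1/2}\to\infty$.

Generate a population by drawing $\mathbf Y(G)$ from $\mu_{t,\theta}$, independently for all $G\in\cS_t$ and $t\in\cT$, and setting all other potential outcomes to zero. Every realization satisfies Assumption \ref{a1} and is uniformly bounded. Let $\pr_\theta$ be the joint law of the population and the assignment. Under $\pr_\theta$, the estimand $\tau$ has mean $\tau_0+\theta v^{1/2}$ and variance $O(\sum_tl_t^{-2})=o(v)$, and $\hat V/v\to1$ in probability.

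Given the assignment, the data consist of $l_t$ independent draws from each $\mu_{t,\theta}$. Their log likelihood ratio against $\theta=0$ is $\sum_j\log(1+\theta\xi_j)$. Under $\pr_0$, the $\xi_j$ are independent, have mean zero, tend uniformly to zero, and have total variance one. The experiment is therefore locally asymptotically Normal with information one. The local asymptotic minimax theorem (van der Vaart and Wellner 1996, Theorem 3.11.5) gives, for $x<x'<q_{1-\alpha/2}$,
\[
\sup_{\Theta\text{ finite}}\liminf\ \max_{\theta\in\Theta}\pr_\theta\big(|\tilde\tau-\tau_0-\theta v^{1/2}|>x'v^{1/2}\big)\ge2\{1-\Phi(x')\}>\alpha .
\]
Consequently there are $\theta$, $\eta>0$ and a subsequence along which
\[
\pr_\theta\big(|\tilde\tau-\tau|\le x\hat V^{1/2}\big)\le1-\alpha-2\eta .
\]
This probability is the average over populations of the randomization coverage.

By the law of large numbers, there are sets of populations, with $\pr_\theta$-probability tending to one, on which the distributions of $\mathbf Y(G)$ over the $\cS_t$ are within a vanishing bounded Lipschitz distance of the $\mu_t$. Far enough along the subsequence, each such set contains a population with coverage at most $1-\alpha-\eta$. Choose these populations along the subsequence, and arbitrary members of the sets elsewhere.
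\end{proof}

\end{document}
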